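\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Moments of \'{E}tale Group Schemes]{Moments of \'{E}tale Group Schemes
and Symplectic Pairings via a Free Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lipnowski and Tsimerman on surjections
from hyperelliptic Jacobians to a finite \'{e}tale group scheme, with prescribed
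image of the Weil pairing. Their argument relies on homological stability for
Hurwitz spaces, big monodromy, and a Witt extension theorem. We assume none of
these. One induction in a free associative algebra over $\F_2$ bounds the Betti
numbers and, together with a small computation in a group, counts the connected
components. All constants are explicit.
\end{abstract}
\maketitle

\section{Introduction}

Let $\ell$ be an odd prime. The heuristics of Cohen and Lenstra \cite{CL} predict
that the class group of an imaginary quadratic field has, on average, exactly one
surjection onto any given finite abelian $\ell$-group. Over $\F_q(x)$, class
groups are replaced by Jacobians of hyperelliptic curves, and much of the
prediction has been proved:
\begin{itemize}
\item Ellenberg, Venkatesh and Westerland \cite{EVW} showed that if
$\ell\nmid q-1$, the average in large genus tends to $1$ as $q\to\infty$.
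\item Lipnowski and Tsimerman \cite{LT} allowed the target to be an \'{e}tale
group scheme, and removed the condition on $q-1$ by recording the Weil pairing.
\item Landesman and Levy \cite{LL1} found the exact large genus limit of each
class group moment for all sufficiently large $q$, and Ma \cite{Ma2} sharpened
the error term.
\end{itemize}
This paper gives a direct proof of the second result, which contains the first.

\subsection{\'{E}tale group schemes and symplectic pairings}

Let $N$ be odd. As in \cite{LT}, $q$ is odd and prime to $N$, and group schemes
are commutative. Let $\Conf_d$ be the scheme of monic squarefree polynomials of
degree $d$. For $d\in\{2g+1,2g+2\}$ and $f\in\Conf_d$, let $C_f$ be the smooth
projective genus $g$ curve $y^2=f(x)$, and let $J_f=\mathrm{Pic}^0(C_f)$.

A finite \'{e}tale group scheme $G/\F_q$ is the same thing as the Galois module
$G(\Fbar_q)$. If $N$ kills $G$, we follow the convention of \cite{LT} and put
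\[
(\wedge^2G)(1)=\wedge^2G\otimes\mu_N^{-1}=\Hom(\mu_N,\wedge^2G).
\]
The Weil pairing defines a canonical section $\omega_f$ of $(\wedge^2J_f[N])(1)$.
It sends a primitive root $\zeta\in\mu_N$ to $\sum_{j=1}^g\xi_j\wedge\eta_j$, where
$\xi_j,\eta_j$ is any symplectic basis of $J_f[N]$ in which $\xi_j$ and $\eta_j$
pair to $\zeta$. For $\omega_G\in(\wedge^2G)(1)(\F_q)$ and either choice of $d$, set
\[
\Avg(G,\omega_G,g,q)=
\frac{\#\{(f,\phi): f\in\Conf_d(\F_q),\ \phi\colon J_f[N]\twoheadrightarrow G,\
\phi_*\omega_f=\omega_G\}}{\#\Conf_d(\F_q)},
\]
where $\phi$ runs over surjections defined over $\F_q$.

\subsection{Homological stability and monodromy}

The numerator counts points on a finite \'{e}tale cover $Y$ of $\Conf_d$. To
estimate it one needs two facts: $Y$ is geometrically connected, and its $i$th
Betti number is at most exponential in $i$, uniformly in $d$.

In \cite{LT}, connectedness comes from Yu's big monodromy theorem and Michael's
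version of Witt's theorem. The Betti bound is imported from \cite{EVW}, after
identifying $Y$ with part of a twisted Hurwitz scheme. The proof of that bound
uses an arc complex, a spectral sequence, and a regularity theorem for modules
over a graded ring. It was streamlined by Randal-Williams \cite{RW}. The simplest
earlier version known to us is that of Landesman and Levy \cite[\S3]{LL2}, which
works with modules over $\mathbb{E}_1$-algebras.

\subsection{Results}

Throughout the paper we put
\[
L=2N+5,\qquad D=(2N)^L .
\]

\begin{thm}[Corollary \ref{moments}]\label{main}
Let $G$ be a finite \'{e}tale group scheme over $\F_q$ of odd order $N$, with $q$
prime to $2N$, and let $\omega_G\in(\wedge^2G)(1)(\F_q)$. If $g\ge L$ and
$q\ge4D^2$, then
\[
|\Avg(G,\omega_G,g,q)-1|\le 3D^2/\sqrt q .
\]
In particular, the upper and lower limits of $\Avg(G,\omega_G,g,q)$ as
$g\to\infty$ both tend to $1$ as $q\to\infty$ with $N$ fixed, uniformly in $G$ and
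$\omega_G$.
\end{thm}

For $N=\ell^n$, the last sentence is \cite[Theorem 1.1]{LT}.

We prove both facts about $Y$ from scratch. The homology in question is computed
by a \emph{free} algebra, so every monomial has a well-defined last factor.
Removing last factors from a cycle, one at a time, proves a vanishing statement
(Proposition \ref{vanishing}) that gives the Betti bound at once. Its degree one
case is a cancellation law for braid orbits, which shows that the space of all
surjections onto $G$ has at most $\#\wedge^2G(\Fbar_q)$ geometric components. The
Weil pairing visibly takes that many values, so it separates the components. Thus
we never determine a monodromy group, and never express the pairing in terms of
braids. No Hurwitz schemes or higher algebra are needed.

Besides textbook facts, we quote the standard free resolution for the braid group
(\S\ref{blocks}), a standard fact about lisse sheaves on relative curves
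(\S\ref{comparison}), and the trace formula with Deligne's bound (\S\ref{count}).
Each is stated where it is used.

\subsection{Plan of the paper}
\begin{itemize}
\item In \S2 we study braid orbits of words in an abelian group of odd order.
\item In \S3 we prove the vanishing statement, and deduce the bounds on Betti
numbers and on orbits.
\item In \S4 we transfer these bounds to $\F_q$ and prove Theorem \ref{main}.
\item In \S5 we record two immediate variants.
\end{itemize}

\subsection{Acknowledgements}
Several ideas below are borrowed. The point-counting strategy, the element $U$ and
Lemma \ref{U} come from \cite{EVW}; see also \cite[Proposition A.3.1]{EL}. Passing
to the cone of $U$ and using nilpotence there is the method of \cite[\S3]{LL2}, and
Proposition \ref{vanishing} is an elementary, explicit form of a special case of
their result. The complex $K$ was applied to Hurwitz spaces in \cite{ETW}. Related
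vanishing theorems appear in \cite{ES,Ma1}, and Ma \cite{Ma1,Ma2} filters such
complexes and their cones by blocks, obtaining much better ranges than ours.
Classifying long words by a central extension goes back to Conway and Parker (see
\cite{FV,Wo}), and the appearance of $\wedge^2A$ in Proposition \ref{orbits} is
known in quandle theory \cite{Cl,NP}. What we add is the short route through these
ideas.

\section{Braid orbits of words}

\subsection{Summary}
In \S2 and \S3, $A$ is an abelian group of odd order $N$. This section shows that
long words are divisible by a central element $U$, and that $\wedge^2A$ bounds the
number of their orbits after stabilization.

\subsection{The monoid of words}

A \emph{word} of length $d$ is an element $w=(a_1,\dots,a_d)$ of $A^d$. The braid
group $B_d$ acts on words on the right: the generator $\sigma_i$ replaces
$(a_i,a_{i+1})=(a,b)$ by $(2a-b,a)$. Under concatenation, the orbits form a monoid
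$M=\bigsqcup_{d\ge0}A^d/B_d$, with generators $x_a$ for $a\in A$ and relations
\begin{equation}\label{rel}
x_ax_b=x_{2a-b}\,x_a .
\end{equation}
So a letter $a$ can be moved left or right, provided that the letters it passes are
reflected about $a$. In particular $x_a^2$ is central.

The \emph{span} $\langle w\rangle$ of a nonempty word is the smallest coset of a
subgroup of $A$ that contains its letters. We call $w$ \emph{full} if
$\langle w\rangle=A$. The span and the alternating sum $s(w)=a_1-a_2+a_3-\cdots$
depend only on the orbit of $w$.

\begin{lemma}\label{t}
Let $w\in M$ have length $d>0$.
\begin{itemize}
\item[(a)] The element $x_b^2w$ is the same for all $b\in\langle w\rangle$. We
denote it by $tw$.
\item[(b)] If $d>2N$, then $w=tw'$ for some $w'$ with
$\langle w'\rangle=\langle w\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Any letter $a$ of a word representing $w$ can be moved to the front. Since
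$x_b^2x_a=x_ax_b^2=x_{2a-b}^2x_a$, we get $x_b^2w=x_{2a-b}^2w$. Reflecting about two
letters $a',a$ in turn translates $b$ by $2(a-a')$. As $N$ is odd, these
translations generate a group acting transitively on $\langle w\rangle$.

(b) Some letter $a$ occurs three times. Moving two copies to the front gives
$w=x_a^2w'$, where $a$ still occurs in $w'$.
\end{proof}

Let $R=\F_2[M]$, graded by length, and let $U=\sum_{a\in A}x_a^2\in R_2$.

\begin{lemma}\label{U}
If $d>2N$, then $R_d=UR_{d-2}$.
\end{lemma}

\begin{proof}
Let $w\in M$ have length $d$, and write $w=tw'$ as in Lemma \ref{t}. Since
$\#\langle w\rangle$ is odd,
\[
Uw'=w+\sum_{b\notin\langle w\rangle}x_b^2w'.
\]
Every term of the sum has larger span than $w$. So $w\in UR_{d-2}$, by descending
induction on the size of the span.
\end{proof}

\subsection{Counting stable orbits}

Call full elements $w,w'\in M$ \emph{stably equal} if $t^jw=t^kw'$ for some
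$j,k\ge0$.

\begin{prop}\label{orbits}
The full elements of a given length with $s=0$ fall into at most $\#\wedge^2A$
classes under stable equality.
\end{prop}

\begin{proof}
Left multiplication by $x_a$ acts on the set of stable classes of full elements,
and $x_a^2$ acts trivially by Lemma \ref{t}(a). This gives an action of the group
\[
\Gamma=\langle\, x_a\ (a\in A)\mid x_a^2=1,\ x_ax_bx_a=x_{2a-b}\,\rangle .
\]
Let $w,w'$ be full words of length $d$, and let $\bar w$ be $w$ written backwards.
Then $w'\bar ww=t^dw'$ in $M$, so the element $w'w^{-1}$ of $\Gamma$ takes the class
of $w$ to that of $w'$.

The group $\Gamma$ also acts on $A$, by $x_a(b)=2a-b$, and a word $w$ of length $d$
acts by $b\mapsto2s(w)+(-1)^db$. Hence the subgroup $\Gamma^+$ of elements of even
length maps onto the group of translations, giving an exact sequence
\[
1\to Z\to\Gamma^+\to A\to0 .
\]
If $s(w)=s(w')$, then $w'w^{-1}\in Z$. It therefore suffices to show that
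$\#Z\le\#\wedge^2A$.

Since $\gamma x_b\gamma^{-1}=x_{\gamma(b)}$ for $\gamma\in\Gamma$, the subgroup $Z$
is central. The commutator thus induces a homomorphism $\wedge^2A\to Z$ with image
$[\Gamma^+,\Gamma^+]$. Now $\Gamma^+$ is generated by the elements $y_a=x_ax_0$,
which satisfy $y_0=1$ and $y_{2a-b}=y_ay_b^{-1}y_a$. Modulo commutators this gives
$y_{2a}=y_a^2$, and then $y_{2a-b}=y_{2a}y_b^{-1}$. Every element of $A$ is a double,
so $a\mapsto y_a$ is a homomorphism from $A$ onto $\Gamma^+/[\Gamma^+,\Gamma^+]$.
Hence $[\Gamma^+,\Gamma^+]$ has index at most $N$ in $\Gamma^+$, and must equal $Z$.
\end{proof}

\section{A free model for the homology of braid groups}

\subsection{The algebra of blocks}\label{blocks}

For $I\subset\{1,\dots,d-1\}$, let $W_I$ be the subgroup of the symmetric group
generated by the transpositions $(j,j+1)$ with $j\in I$. For a permutation $\pi$,
let $\tilde\pi\in B_d$ be the positive braid given by a reduced expression for
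$\pi$. We use the following classical resolution \cite{Sa,DS}, which is dual to the
Fox--Neuwirth cell structure on $\Conf_d(\C)$.

\smallskip
\emph{The trivial module $\Z$ has a resolution by free left $\Z[B_d]$-modules, with
one generator $e_I$ in degree $\#I$ for each $I$, and
\[
\partial e_I=\sum_{j\in I}\sum_\pi\pm\,\tilde\pi\,e_{I\setminus\{j\}},
\]
where $\pi$ runs over the shortest representatives of the cosets
$W_I/W_{I\setminus\{j\}}$.}
\smallskip

Let $P_d$ be the reduction of this resolution modulo $2$, so that the signs play no
role. Put
\[
K_d=\F_2[A^d]\otimes_{B_d}P_d,\qquad K=\bigoplus_{d\ge0}K_d .
\]
Then $H_i(K_d)=H_i(B_d,\F_2[A^d])$ and $\dim K_d\le(2N)^d$.

View the basis element $w\otimes e_I$ as the word $w$ cut into blocks, with
positions $j$ and $j+1$ in the same block exactly when $j\in I$. The $j$th term of
$\partial$ permutes only the block containing $j$, and cuts it in two.
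Consequently:
\begin{itemize}
\item Under concatenation, $K$ is the free associative $\F_2$-algebra on the blocks
$[v]$, where $v$ runs over nonempty words. A block of length $m$ has degree $m-1$.
\item The differential is a derivation, and $\partial[v]$ is a sum of products of two
blocks, each shorter than $v$.
\end{itemize}
Write $x_a=[a]$. Then $\partial[a,b]=x_ax_b+x_{2a-b}x_a$, so $H_0(K)=R$. We regard
$U=\sum_ax_a^2$ as a cycle of degree $0$ in $K$.

\begin{lemma}\label{central}
Left and right multiplication by $U$ agree on $H_*(K)$.
\end{lemma}

\begin{proof}
It suffices to treat $x_a^2$. Let $\iota,\iota'\colon P_d\to P_{d+2}$ be the chain
maps $e_I\mapsto e_I$ and $e_I\mapsto e_{I+2}$, which are equivariant for
$\sigma_i\mapsto\sigma_i$ and $\sigma_i\mapsto\sigma_{i+2}$ respectively. The braid
$\beta=(\sigma_2\cdots\sigma_{d+1})(\sigma_1\cdots\sigma_d)$ carries the first two
strands past the others. It satisfies $(a,a,w)\beta=(w,a,a)$ and
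$\beta^{-1}\sigma_{i+2}=\sigma_i\beta^{-1}$. So for $p\in P_d$,
\[
x_a^2\,(w\otimes p)=(w,a,a)\otimes\beta^{-1}\iota'(p),\qquad
(w\otimes p)\,x_a^2=(w,a,a)\otimes\iota(p).
\]
Both $\beta^{-1}\iota'$ and $\iota$ are $B_d$-equivariant maps of free resolutions of
$\F_2$ lifting the identity. They are therefore equivariantly homotopic.
\end{proof}

\subsection{Removing the last block}

Let $Q=K/UK$. This is a complex, graded by length, on which $K$ acts on the right. So
$H_*(Q)$ is a right $R$-module. A free algebra has no zero divisors, so there are
exact sequences
\begin{equation}\label{ses}
0\to K_{d-2}\xrightarrow{\ U\cdot\ }K_d\to Q_d\to0 .
\end{equation}

\begin{lemma}\label{kill}
We have $H_*(Q)\cdot R_{2N+3}=0$.
\end{lemma}

\begin{proof}
By \eqref{ses}, the right $R$-module $H_*(Q)$ is an extension of the kernel of left
multiplication by $U$ on $H_*(K)$ by its cokernel. Right multiplication by $U$ kills
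both, by Lemma \ref{central}. So $U^2$ kills $H_*(Q)$. Finally,
$R_{2N+3}=U^2R_{2N-1}$ by Lemma \ref{U}.
\end{proof}

\begin{prop}\label{vanishing}
If $d\ge L(i+1)$, then $H_i(Q_d)=0$.
\end{prop}

\begin{proof}
We use induction on $i$, the case $i<0$ being trivial. Let $i\ge0$. We first show that
\begin{equation}\label{peel}
H_i(Q_k)=H_i(Q_{k-1})\cdot R_1\qquad\text{for }k\ge Li+3 .
\end{equation}
Write $|v|$ for the length of $v$. Sorting monomials by their last block gives
$K_k=\bigoplus_vK_{k-|v|}[v]$, and likewise for $K_{k-2}$, since $k\ge3$. So each
$z\in Q_k$ can be written uniquely as
\[
z=\sum_vz_v[v],\qquad z_v\in Q_{k-|v|}.
\]
Suppose that $z$ is a nonzero cycle of degree $i$, and let $m$ be the greatest length
of a word $v$ with $z_v\ne0$. All blocks in $\partial[v]$ are shorter than $v$. Hence
for $|v|=m$ the coefficient of $[v]$ in $\partial z$ is $\partial z_v$, and $z_v$ is a
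cycle.

If $m\ge2$, these cycles have degree $j=i-m+1<i$ and length
\[
k-m\ge Li+3-m\ge Li-L(m-2)=L(j+1).
\]
By induction they are boundaries, say $z_v=\partial z'_v$. Adding
$\partial\bigl(\sum_{|v|=m}z'_v[v]\bigr)$ to $z$ removes all terms whose last block has
length $m$, and introduces only shorter last blocks. Repeating this, we reach
$z=\sum_az_ax_a$ with every $z_a$ a cycle. This proves \eqref{peel}.

Now let $d\ge L(i+1)=Li+2N+5$. We may apply \eqref{peel} for
$k=d,d-1,\dots,d-2N-2$. This gives
$H_i(Q_d)=H_i(Q_{d-2N-3})\cdot R_{2N+3}$, which is zero by Lemma \ref{kill}.
\end{proof}

\subsection{Betti numbers and orbits}

\begin{thm}\label{top}
Let $A$ be an abelian group of odd order $N$.
\begin{itemize}
\item[(a)] For all $d,i\ge0$ we have $\dim H_i(B_d,\Q[A^d])\le D^{i+1}$.
\item[(b)] For $d\ge2L$, the group $B_d$ has at most $\#\wedge^2A$ orbits on full
words with $s=0$.
\end{itemize}
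\end{thm}

\begin{proof}
(a) By \eqref{ses} and Proposition \ref{vanishing}, the map
$U\colon H_i(K_{d-2})\to H_i(K_d)$ is onto for $d\ge L(i+1)$. So for every $d$, the
space $H_i(K_d)$ is a quotient of $H_i(K_k)$ for some $k<L(i+1)$. Its dimension is
thus at most $(2N)^k\le D^{i+1}$. By universal coefficients, the same bound holds
over $\Q$.

(b) For $k\ge2L$ we have $H_1(Q_k)=0$, so $U\colon R_{k-2}\to R_k$ is injective. For
full $w$ we have $Uw=N\cdot tw=tw$. Hence stably equal full elements of the same length
$d\ge2L$ are equal, and Proposition \ref{orbits} applies.
\end{proof}

\section{Moments via the Trace Formula}

In this section $g\ge L$ and $d\in\{2g+1,2g+2\}$. We apply Theorem \ref{top} to the
moduli space of surjections and count its points.

\subsection{The moduli space and its monodromy}

Over $\Z[1/2N]$, the groups $J_f[N]$ form a finite locally constant \'{e}tale sheaf on
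$\Conf_d$. The sheaf of surjections $J_f[N]\twoheadrightarrow A$ is then also finite
and locally constant, so it is represented by a finite \'{e}tale cover
$X\to\Conf_d$. Recall that $\Conf_d(\C)$ is a $K(B_d,1)$. Let $\Phi$ be the $B_d$-set
corresponding to $X(\C)$, which consists of the surjections
$H_1(C_f(\C),\Z)\twoheadrightarrow A$.

\begin{lemma}\label{monodromy}
The $B_d$-set $\Phi$ is a quotient of the set of full words $w\in A^d$ with $s(w)=0$.
\end{lemma}

\begin{proof}
Up to homotopy equivalence, we may assume that the roots $r_j$ of $f$ lie in the unit
disc. Then $f(2)$ has the continuous square root $\prod_j\sqrt{2-r_j}$, so monodromy
fixes the two points $O_\pm$ above $x=2$. Let $\lambda_1,\dots,\lambda_d$ be standard
loops around the roots, based at $2$. By Artin's formulas \cite[Chapter 1]{Bi},
$\sigma_i$ acts by $\lambda_i\mapsto\lambda_i\lambda_{i+1}\lambda_i^{-1}$ and
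$\lambda_{i+1}\mapsto\lambda_i$, and fixes the other loops.

The affine curve $C^\circ\colon y^2=f(x)$ deformation retracts onto the graph lying
above a system of arcs from $2$ to the roots. This graph has vertices $O_\pm$ and edges
$\epsilon_1,\dots,\epsilon_d$, which we orient from $O_+$ to $O_-$. The edges form a
basis of $H_1(C^\circ,\{O_\pm\})$, and the differences $\epsilon_j-\epsilon_{j+1}$ form a
basis of $H_1(C^\circ)$. The lift of $\lambda_j$ starting at $O_\pm$ has class
$\pm\epsilon_j$. So $\sigma_i$ acts by
\[
\epsilon_i\mapsto2\epsilon_i-\epsilon_{i+1},\qquad\epsilon_{i+1}\mapsto\epsilon_i .
\]
Sending a word $w$ to the homomorphism $\epsilon_j\mapsto a_j$ therefore gives an
equivariant surjection $A^d\to\Hom(H_1(C^\circ),A)$, $w\mapsto\phi_w$. The map $\phi_w$
is onto exactly when $w$ is full.

If $d$ is odd, then $H_1(C^\circ)=H_1(C_f)$. Subtracting $s(w)$ from every letter leaves
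$\phi_w$ unchanged and makes $s=0$. If $d$ is even, then $H_1(C_f)$ is the quotient of
$H_1(C^\circ)$ by the class $\epsilon_1-\epsilon_2+\dots-\epsilon_d$ of a loop around a
point at infinity. So $\phi_w$ descends exactly when $s(w)=0$.
\end{proof}

\subsection{Comparison between characteristic zero and characteristic $p$}
\label{comparison}

We use the following standard fact \cite[4.7.1]{Ka}.

\smallskip
\emph{Let $S$ be connected, smooth and of finite type over $\Z[1/2]$, and let
$u\colon V\to S$ be the complement of finitely many disjoint sections in
$\mathbb{P}^1_S$. If $\mathcal F$ is a lisse $\Q_2$-sheaf on $V$, then every
$R^ju_!\mathcal F$ is lisse.}
\smallskip

The usual tameness hypothesis is automatic here, because $S$ is normal with generic
point of characteristic zero.

\begin{prop}\label{bounds}
Let $q$ be prime to $2N$. Then $X_{\Fbar_q}$ has at most $\#\wedge^2A$ connected
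components, and $\dim H_c^{2d-i}(X_{\Fbar_q},\Q_2)\le D^{i+1}$ for all $i\ge0$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the direct image of $\Q_2$ under $X\to\Conf_d$, and let
$\rho\colon\PConf_d\to\Conf_d$ be the finite \'{e}tale cover that orders the roots.
Forgetting one root at a time factors $\PConf_d\to\Spec\Z[1/2N]$ into maps of the kind
just described. By the Leray spectral sequence, the compactly supported direct images of
$\rho^*\mathcal F$ on $\Spec\Z[1/2N]$ are lisse. The same then holds for $\mathcal F$,
which is a direct summand of $\rho_*\rho^*\mathcal F$. Proper base change, comparison with
singular cohomology, and Poincar\'{e} duality now give
\[
\dim H_c^{2d-i}(X_{\Fbar_q},\Q_2)=\dim H_i(X(\C),\Q)=\dim H_i(B_d,\Q[\Phi]).
\]
By Lemma \ref{monodromy}, $\Q[\Phi]$ is a subquotient of $\Q[A^d]$. It is a direct
summand, because $B_d$ acts through a finite group. So Theorem \ref{top}(a) gives the
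Betti bound. For $i=0$, the left side counts components and the right side counts orbits
on $\Phi$, so Theorem \ref{top}(b) gives the other claim.
\end{proof}

\subsection{Connected components and point counts}\label{count}

Let $G$ and $\omega_G$ be as in Theorem \ref{main}, and take $A=G(\Fbar_q)$. The
surjections $J_f[N]\twoheadrightarrow G$ are represented by a finite \'{e}tale cover $X_G$
of $\Conf_d$ over $\F_q$. Over $\Fbar_q$ the group $G$ is constant, so $X_G$ becomes
isomorphic to $X$. The rule $(f,\phi)\mapsto\phi_*\omega_f$ is a map of \'{e}tale sheaves,
and so defines a morphism
\[
X_G\to(\wedge^2G)(1).
\]
Its fibre $Y$ over $\omega_G$ is open and closed in $X_G$, and $\#Y(\F_q)$ is the numerator
of $\Avg(G,\omega_G,g,q)$.

\begin{lemma}\label{connected}
The scheme $Y$ is nonempty and geometrically connected.
\end{lemma}

\begin{proof}
Work over $\Fbar_q$ and fix a generator of $\mu_N$, so that the target becomes the finite
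set $\wedge^2A$. Since $g\ge N$, we can choose generators $a_1,\dots,a_g$ of $A$. Every
element of $\wedge^2A$ has the form $\sum_ja_j\wedge b_j$. For any $f$, this element equals
$\phi_*\omega_f$ for the surjection given on a symplectic basis by $\phi(\xi_j)=a_j$ and
$\phi(\eta_j)=b_j$. So the fibres partition $X_{\Fbar_q}$ into $\#\wedge^2A$ nonempty open
and closed subsets. By Proposition \ref{bounds}, each is connected.
\end{proof}

\begin{cor}\label{moments}
If $g\ge L$ and $q\ge4D^2$, then $|\Avg(G,\omega_G,g,q)-1|\le3D^2/\sqrt q$.
\end{cor}

\begin{proof}
By the Grothendieck--Lefschetz formula, $\#Y(\F_q)$ is the alternating sum of the traces of
Frobenius on the groups $H_c^j(Y_{\Fbar_q},\Q_2)$. By Deligne \cite[3.3.4]{De}, the
eigenvalues on $H_c^j$ have absolute value at most $q^{j/2}$. Since $Y$ is smooth and
geometrically connected of dimension $d$, the top group contributes $q^d$. Proposition
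\ref{bounds} gives
\[
|\#Y(\F_q)-q^d|\le q^d\sum_{i\ge1}D^{i+1}q^{-i/2}\le2D^2q^{d-1/2}.
\]
Dividing by $\#\Conf_d(\F_q)=q^d-q^{d-1}$, we conclude that
\[
|\Avg(G,\omega_G,g,q)-1|\le\frac{2D^2q^{-1/2}+q^{-1}}{1-q^{-1}}\le\frac{3D^2}{\sqrt q}.
\qedhere
\]
\end{proof}

The bound is independent of $g$, $G$ and $\omega_G$, so the last sentence of Theorem
\ref{main} follows.

\section{Applications}

\subsection{Forgetting the pairing}
Let $h=\#(\wedge^2G)(1)(\F_q)$. Summing Corollary \ref{moments} over $\omega_G$ shows that
the average number of all surjections $J_f[N]\twoheadrightarrow G$ is within
$3hD^2/\sqrt q$ of $h$. If $G$ is the constant group $A$, these correspond to surjections
$J_f(\F_q)\twoheadrightarrow A$, and $h=\#(\wedge^2A)[q-1]$. When $q-1$ is prime to $N$ we
have $h=1$, which recovers the moment estimate of \cite{EVW}.

\subsection{Other families of hyperelliptic curves}
For $c\in\F_q^\times$, the family $y^2=cf(x)$ becomes isomorphic to $y^2=f(x)$ over
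$\Fbar_q$, so \S\ref{count} applies to it unchanged. Averaging over $c$ and both values of
$d$ gives the bound of Theorem \ref{main} for the family of all squarefree binary forms of
degree $2g+2$. Equivalently, the bound holds for the average over all hyperelliptic curves
$C/\F_q$ of genus $g$, weighted by $1/\#\Aut(C)$.

\begin{thebibliography}{EVW}

\bibitem[Bi]{Bi} J. S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of
Math. Studies 82, Princeton, 1974.

\bibitem[Cl]{Cl} F. J.-B. J. Clauwens, \emph{The adjoint group of an Alexander quandle},
preprint, 2010.

\bibitem[CL]{CL} H. Cohen and H. W. Lenstra, Jr., \emph{Heuristics on class groups of number
fields}, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem[DS]{DS} C. De Concini and M. Salvetti, \emph{Cohomology of Artin groups}, Math. Res.
Lett. 3 (1996), 293--297.

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'{E}S 52 (1980),
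137--252.

\bibitem[EL]{EL} J. S. Ellenberg and A. Landesman, \emph{Homological stability for generalized
Hurwitz spaces and Selmer groups in quadratic twist families over function fields},
arXiv:2310.16286.

\bibitem[ES]{ES} J. S. Ellenberg and M. Shusterman, \emph{Averages of arithmetic functions over
conductors of function fields}, arXiv:2601.01242.

\bibitem[ETW]{ETW} J. S. Ellenberg, T. Tran and C. Westerland, \emph{Fox--Neuwirth--Fuks cells,
quantum shuffle algebras, and Malle's conjecture for function fields}, arXiv:1701.04541.

\bibitem[EVW]{EVW} J. S. Ellenberg, A. Venkatesh and C. Westerland, \emph{Homological stability
for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. 183
(2016), 729--786.

\bibitem[FV]{FV} M. D. Fried and H. V\"{o}lklein, \emph{The inverse Galois problem and rational
points on moduli spaces}, Math. Ann. 290 (1991), 771--800.

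\bibitem[Ka]{Ka} N. M. Katz, \emph{Sommes exponentielles}, Ast\'{e}risque 79, 1980.

\bibitem[LL1]{LL1} A. Landesman and I. Levy, \emph{The Cohen--Lenstra moments over function
fields via the stable homology of non-splitting Hurwitz spaces}, preprint, 2024.

\bibitem[LL2]{LL2} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and
applications}, arXiv:2503.03861.

\bibitem[LT]{LT} M. Lipnowski and J. Tsimerman, \emph{Cohen--Lenstra heuristics for \'{e}tale
group schemes and symplectic pairings}, arXiv preprint, October 2016.

\bibitem[Ma1]{Ma1} Z. Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums
and Patterson's conjecture over $\F_q[t]$}, arXiv:2606.26440.

\bibitem[Ma2]{Ma2} Z. Y. Ma, \emph{Optimal homological stability: bounding secondary terms of
Cohen--Lenstra moments and $S_d$-fields over $\F_q[t]$}, arXiv:2611.23721.

\bibitem[NP]{NP} M. Niebrzydowski and J. H. Przytycki, \emph{The second quandle homology of the
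Takasaki quandle of an odd abelian group is an exterior square of the group}, arXiv:1006.0258.

\bibitem[RW]{RW} O. Randal-Williams, \emph{Homology of Hurwitz spaces and the Cohen--Lenstra
heuristic for function fields}, S\'{e}minaire Bourbaki, 2019, arXiv:1906.07447.

\bibitem[Sa]{Sa} M. Salvetti, \emph{The homotopy type of Artin groups}, Math. Res. Lett. 1
(1994), 565--577.

\bibitem[Wo]{Wo} M. M. Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and
Westerland}, Res. Math. Sci. 8 (2021).

\end{thebibliography}
\end{document}
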